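# The Kazhikhov–Smagulov threshold is sharp: blow-up of the kinetic energy in the zero Mach number system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional zero Mach number system has no Leray-type energy estimate once the density contrast exceeds an explicit threshold. Above the threshold there are smooth solutions whose kinetic energy becomes unbounded in finite time, although the initial energy and the $L^1_tL^2_x$ norm of the force are arbitrarily small. For Fickian mixtures with constant coefficients, and for power-law gases with Prandtl number at most $3/4$, the threshold is sharp: below it the energy estimate holds and global weak solutions exist for all data.

## 1. Introduction

On $\mathbb T^3$ consider
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \operatorname{div}v=\Delta\phi(\rho),\qquad \phi'(\rho)=-\kappa(\rho)/\rho,\\
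\rho(\partial_tv+v\cdot\nabla v)-\operatorname{div}(2\mu(\rho)Sv)+\nabla\Pi=f .
\end{gathered}\tag{1}
$$
Here $Sv$ is the symmetric gradient, and $\mu,\kappa$ are smooth and positive on $(0,\infty)$. Bulk viscosity is absorbed in $\Pi$.

This is the zero Mach number limit for a heat-conducting ideal gas, with temperature proportional to $1/\rho$ and Prandtl number $\mathrm{Pr}=\mu/(\rho\kappa)$. For constant $\kappa$ it is the complete Kazhikhov–Smagulov model of a mixture. Bounds $0<m\le\rho\le M$ are propagated. Initial data are always assumed to satisfy $\operatorname{div}v_0=\Delta\phi(\rho_0)$.

Since $\operatorname{div}v\neq0$, the pressure does work, and there is no evident energy inequality. The central question, raised by Lions [12, §8.8], is whether (1) has a Leray theory for large data.

**Previous results.**

- For constant $\mu,\kappa$, Kazhikhov and Smagulov [8] obtained global weak solutions when $\kappa(M-m)<2\mu$, after deleting the terms of order $\kappa^2$. For the complete model, Secchi [13] and Kacedan and Soga [7] need stronger smallness assumptions.
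- Lions [12] treated nearly constant densities in two dimensions.
- Bresch, Essoufi and Sy [3] and Liao [11] treated large data under the relation $\kappa=2\mu'$.
- Bresch, Giovangigli and Zatorska [4] allowed $\kappa=2c\mu'$ with $0<c<1$, under a growth condition on $\mu$. They also treated increasing $\mu$ satisfying three inequalities, and nearly constant densities in three dimensions.

To my knowledge it was not known whether any restriction is necessary. The main result of this paper is that one is.

**Theorem 1.** *Suppose that*
$$
\int_m^s\kappa>2\mu(s)\quad\text{for some }s\in[m,M],\tag{B}
$$
*and let $\varepsilon>0$.*

*(a) For every smooth datum with $\min\rho_0=m$ and $\max\rho_0=M$, there are $T<\varepsilon$, a force $f\in L^1(0,T;L^2)$ and a solution of (1), both smooth on $[0,T)\times\mathbb T^3$, such that $m\le\rho\le M$ and*
$$
\limsup_{t\uparrow T}\|v(t)\|_{L^2}=\infty,\qquad \int_0^T\|\nabla v\|_{L^2}^2\,dt=\infty .
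$$

*(b) There is such a solution with $\|v_0\|_{L^2}+\|f\|_{L^1L^2}<\varepsilon$.*

**Theorem 2.** *Suppose that $2\mu'=(1-\beta)\kappa$ for a constant $\beta>0$, and that*
$$
\int_m^s\kappa<\min\{2\mu(s),\tfrac32s\kappa(s)\}\quad\text{for all }s\in[m,M].
$$
*Then smooth solutions with $m\le\rho\le M$ satisfy*
$$
\|v\|_{L^\infty(0,t;L^2)}+\|\nabla v\|_{L^2(0,t;L^2)}\le C\big(\|v_0\|_{L^2}+\|f\|_{L^1(0,t;L^2)}\big).\tag{E}
$$
*For all $\rho_0\in H^1$ with values in $[m,M]$, $v_0\in L^2$ and $f\in L^1_{\rm loc}([0,\infty);L^2)$, there is a global weak solution satisfying (E).*

**Corollary.** *In the following two cases, Theorem 2 applies under the stated inequality, and Theorem 1 applies under the opposite strict inequality.*

1. *Constant $\mu$ and $\kappa$: the inequality is $\kappa(M-m)<2\mu$.*
2. *A gas with $\mu=\mu_0\rho^{-\alpha}$, $\alpha\ge0$, and constant $\mathrm{Pr}\le3/4$: the inequality is $M/m<(1+2\alpha\mathrm{Pr})^{1/\alpha}$, read as $M/m<e^{2\mathrm{Pr}}$ if $\alpha=0$.*

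Indeed, in the first case $\beta=1$. In the second, $\beta=1+2\alpha\mathrm{Pr}$ and $2\mu\le\frac32\rho\kappa$. The case $\alpha=0$ is the combustion model with constant viscosity and conductivity. For $\alpha=1/2$ and $\mathrm{Pr}=2/3$, the critical temperature ratio is $25/9$.

**Scope.** In singular solutions of the forced incompressible Navier–Stokes equations, such as those in [10], the energy remains bounded. Here the solution leaves the energy class itself.

Theorem 1 also excludes entropies of the kind used in [3, 4, 11] for the *unforced* system. Put $u=v-\nabla\phi(\rho)$. Let $\mathcal H(\rho,u)\ge\|u\|_{L^2}^2$ be a $C^1$ functional on smooth states with $m\le\rho\le M$, such that $|D_u\mathcal H[h]|\le C(1+\mathcal H)^{1/2}\|h\|_{L^2}$. Under (B), its derivative along the unforced equations cannot be bounded above by $C(1+\mathcal H)$. Otherwise Gronwall's lemma would contradict Theorem 1, because the force changes $\partial_tu$ by at most $C\|f\|_{L^2}$ in $L^2$.

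I do not prove blow-up with $f=0$ or $f\in L^2_{t,x}$. Nor do I exclude other weak solutions with the same data, or treat equality at the threshold.

**The mechanism.** Under (B), a vortex with a light core gains more energy from diffusion than it loses to viscosity. It is a heat engine, but each such engine has a limited lifetime. Section 3 shows that an ideal fluid can pass all its energy from one vortex to another under an arbitrarily small force, with every particle returning to its place. Section 4 uses this to chain engines at high Reynolds number. Section 5 places the chains at small scales, where in three dimensions a high Reynolds number costs little energy.

## 2. Preliminaries and proof of Theorem 2

Let $K'=\kappa$ and $u=v-\nabla\phi(\rho)$. The first line of (1) becomes
$$
\partial_t\rho+u\cdot\nabla\rho=\Delta K(\rho),\qquad \operatorname{div}u=0.\tag{2}
$$
With $D_t=\partial_t+v\cdot\nabla$, this gives $D_t\phi=\kappa\operatorname{div}v$. Hence, as in [4],
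$$
\rho D_t\partial_i\phi=\partial_j(K\partial_iv_j)+\partial_i\big((\rho\kappa-K)\operatorname{div}v\big).\tag{3}
$$
After a change of pressure, the momentum equation reads
$$
f=\rho(\partial_tu+u\cdot\nabla u)+\nabla p+\mathcal L_\rho u+\mathcal R(\rho),\tag{4}
$$
where
$$
\mathcal L_\rho u=-\operatorname{div}(2\mu Su)+\partial_jK\,(\nabla u_j-\partial_ju),\qquad
\mathcal R(\rho)=(\Delta\phi\,I-\nabla^2\phi)\nabla(2\mu-K).
$$
So any divergence-free $u$ and any $p$ give a solution of (1): solve (2) and define $f$ by (4). We call $\|f\|_{L^1L^2}$ the *cost*.

Let $\Omega u$ be the antisymmetric gradient, and put
$$
Q_\rho(u)=\int(2\mu-K)|Su|^2+K|\Omega u|^2 .
$$
Testing (4) with $u$ and (3) with $\nabla\phi$ gives
$$
\frac12\frac d{dt}\int\rho|u|^2+Q_\rho(u)+\int(2\mu-K)\nabla^2\phi:Su=\int f\cdot u,\tag{5}
$$
$$
\frac12\frac d{dt}\int\rho|\nabla\phi|^2+\int \Big(K|\nabla^2\phi|^2+(\rho\kappa-K)(\Delta\phi)^2+K\nabla^2\phi:Su\Big)=0.\tag{6}
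$$

*Proof of Theorem 2.* We adapt the entropy method of [4]. Take $K(s)=c+\int_m^s\kappa$ with $c>0$ small, and add $\beta$ times (6) to (5). The mixed terms cancel, because $2\mu-K+\beta K$ is constant and $\int\nabla^2\phi:Su=0$. The coefficients $K$, $2\mu-K$ and $\rho\kappa-\frac23K$ are positive, and
$$
K|\nabla^2\phi|^2+(\rho\kappa-K)(\Delta\phi)^2=K\big|\nabla^2\phi-\tfrac13\Delta\phi\,I\big|^2+\big(\rho\kappa-\tfrac23K\big)(\Delta\phi)^2 .
$$
This proves (E).

For existence, smooth the data and the force. Let $\mathbb P_n$ project onto divergence-free trigonometric polynomials of degree at most $n$. Seek $u_n$ in its range, solve (2) exactly, and impose the projection of (4). The map $u_n\mapsto\rho_n$ is locally Lipschitz into $C_tC^2_x$, so a local solution exists. Identities (5) and (6) remain exact, so the solution is global and satisfies (E).

By $\|\nabla\phi\|_{L^4}^2\le C\|\phi\|_{L^\infty}\|\nabla^2\phi\|_{L^2}$, the sequence $\rho_n$ is bounded in $L^\infty H^1\cap L^2H^2$ on bounded time intervals. Also $\partial_t\rho_n$ is bounded in $L^2L^{3/2}$. Next, $\mathbb P_n(\rho_nu_n)=\mathbb P_n(\rho_nv_n)$ is bounded in $L^\infty L^2$, with time derivative bounded in $L^1H^{-3}$.

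By the Aubin–Lions–Simon lemma, a subsequence satisfies $\rho_n\to\rho$ in $L^2H^1$, $u_n\rightharpoonup u$ in $L^2H^1$, and $\mathbb P_n(\rho_nu_n)$ converges in $L^2H^{-1}$. Pairing the last two gives $\iint\rho_n|u_n|^2\to\iint\rho|u|^2$. Hence $v_n\to v$ in $L^2_{t,x}$, and we can pass to the limit in the conservative form of (1). ∎

We use five facts about solutions of (2) with values in a fixed compact subset of $(0,\infty)$. Drifts may jump in time. Solvability, the maximum principle, (P1) and (P2) are standard; see [9].

**(P1)** If $|\nabla^ju|\le h^{-1-j}$ for $j\le k$ on $(t-h^2,t]\times B(x,h)$, then $|\nabla^j\rho(t,x)|\le C_kh^{-j}$ for $j\le k$. The cylinder may reach the initial time if $|\nabla^j\rho_0|\le h^{-j}$ there for $1\le j\le k+1$.

**(P2)** Two solutions satisfy Kato's inequality
$$
(\partial_t+u_1\cdot\nabla)|\rho_1-\rho_2|\le\Delta|K(\rho_1)-K(\rho_2)|+|u_1-u_2||\nabla\rho_2| .
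$$
Testing with exponential weights shows that, for $u=0$, solutions depend continuously on their data in $L^1_{\rm loc}$.

**(P3)** Suppose $\|\rho(0)\|_{C^{k+2}}\le C_0$, $\|u\|_{C^{k+2}}\le C_0A$ and $t\le C_0/A$. Let $X_t$ be the flow of $u$. Then for large $A$,
$$
\|\rho(t)\|_{C^{k+2}}\le C,\qquad\|\rho(t)-\rho(0)\circ X_t^{-1}\|_{C^k}\le Ct .
$$
Indeed, $E=\sum_{j=1}^{k+2}|\nabla^jK(\rho)|^2$ satisfies $(\partial_t+u\cdot\nabla-\kappa\Delta)E\le CAE+C(1+E)^C$. Apply the maximum principle, then integrate (2) along $X_t$.

**(P4)** Let $R(t)$ be nonincreasing, and let $u=\dot c(t)$ on $B(c(t),R(t))$. If $\rho\le\rho_1$ on the initial ball, then
$$
\rho(t,x)\le\rho_1+C\Big(\frac{|x-c(t)|^2}{R(t)^2}+\int_0^tR^{-2}\Big).
$$
The same holds for lower bounds. To see this, compare $K(\rho)-K(\rho_1)$ with a multiple of $|x-c|^2/R^2+6\max\kappa\int_0^tR^{-2}$. This is a supersolution of $\partial_t+u\cdot\nabla-\kappa\Delta$ on the moving ball.

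## 3. Transferring energy in an ideal fluid

Use cylindrical coordinates $(r,\theta,z)$. A *swirl* is a field $V(r)e_\theta$ with $V\in C_c^\infty(0,\infty)$. We denote the field by $V$ too. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem 3.** *Let $\bar\rho$ be a smooth radial function on $\mathbb R^2$, bounded with all its derivatives, with $\inf\bar\rho>0$. Let $V_0,V_1$ be swirls with $\int\bar\rho|V_0|^2=\int\bar\rho|V_1|^2>0$, and let $\varepsilon>0$.*

*Then there are $t_*>0$ and smooth $(u,p)$ on $[0,t_*]\times\mathbb R^2\times(\mathbb R/\mathbb Z)$, vanishing for large $r$, with $\operatorname{div}u=0$ and $u_3|_{z=0}=0$. The flow $X_t$ of $u$ satisfies $X_{t_*}=\mathrm{id}$, and*
$$
\|u(0)-V_0\|_{L^2}+\|u(t_*)-V_1\|_{L^2}+\int_0^{t_*}\|\bar\rho\,\ddot X_t+\nabla p\circ X_t\|_{L^2}\,dt<\varepsilon .
$$

Controllability between equal-energy flows by small forces was discovered by Shnirelman [15] for homogeneous planar fluids. We need variable density and the exact return of particles, and we give an independent proof. It uses generalized flows [2, 14] and the idea of the plasma echo [6]. The scheme of first relaxing the equation and then removing the defect by oscillations comes from convex integration [5].

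### 3.1. Kinetic flows

Let $x,\xi,y\in\mathbb R^2$ denote position, velocity and particle label. Put $\varrho=\bar\rho(y)$ and $\mathcal T=\partial_t+\xi\cdot\nabla_x$.

A *kinetic flow* consists of weakly continuous positive measures $F_t(dx,d\xi,dy)$ with Lebesgue $x$-marginal, a smooth $p(t,x)$, and a flux $J=gF$, such that
$$
\mathcal TF+\varrho^{-1}\operatorname{div}_\xi(J-F\nabla p)=0.\tag{7}
$$
Its cost is $\|J\|_F=\int\|g\|_{L^2(F_t)}dt$.

**Lemma 4.** *There are kinetic flows of arbitrarily small cost with the following properties.*

- *At $t=0$ and $t=t_*$ they are carried by $\{x=y,\ \xi=V_i'(x)\}$, with $i=0,1$ respectively. The swirls $V_i'$ are arbitrarily close to $V_i$ in $L^2$.*
- *They are at rest outside a disc: there $x=y$, and $\xi$, $g$, $p$ vanish.*
- *$\iint(|g|^2+|\xi|^4)\,dF_t\,dt<\infty$.*

*Proof.* We choose, in this order, $\varepsilon_1$ small, $\varepsilon_2$ small and $t_*$ large.

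**Step 1: labels and mean flow.** Perturb $V_0,V_1$ slightly in $L^2$ so that they are linearly independent, have equal energy, and have zero angular momentum $\int\bar\rho V_ir^2dr$. This is possible because a swirl of size $R^{-3}$ at radius $r\sim R$ carries angular momentum of order one and has $L^2$ norm $O(R^{-2})$.

For $Z\in\mathbb R^3$, let $\mathsf m_Z$ be the time-one map of $\nabla^\perp\big(e^{-|x|^2}(Z_1x_1+Z_2x_2+Z_3)\big)$. Let $Z$ be random, with a smooth radial density that is positive exactly on $|Z|<\varepsilon_1$.

At $Z=0$, the derivative of $Z\mapsto e^{|x|^2}\mathsf m_Z^{-1}(x)$ has a right inverse of norm $\langle x\rangle$, and this derivative varies by $O(|Z|e^{-|x|})$. So for small $\varepsilon_1$ the map is a submersion for every $x$. Therefore $\mathsf m_Z^{-1}(x)$ has a smooth density $n_0(x,y)$, whose positivity set in $y$ is connected. The function $\tilde\rho(x)=\int\varrho\,n_0\,dy$ is radial and equals $\bar\rho+O(\varepsilon_1)$.

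A further $O(\varepsilon_1)$ change, within a fixed finite-dimensional space, gives swirls $V_i'$ with equal energy and zero angular momentum for $\tilde\rho$. Join them by a smooth path $V^*(s)$, $0\le s\le1$, on the circle of constant energy in their span, constant near both ends. By winding around the circle and pausing, we arrange that $\int_0^1V^*ds=0$. Put $V(t)=V^*(t/t_*)$. Its flow $\Phi_t$ satisfies $\Phi_{t_*}=\mathrm{id}$.

Define radial functions $\mathsf s,\mathsf q$, vanishing near $r=0$, by
$$
\tilde\rho\,\partial_tV+r^{-2}\partial_r(r^2\mathsf s)=0,\qquad
\partial_t(\tfrac12\tilde\rho V^2)+r^{-1}\partial_r\big(r(\mathsf sV+\mathsf q)\big)=0.\tag{8}
$$
Since angular momentum and energy are constant, both are supported in a fixed annulus. They are $O(1/t_*)$ and vanish for $t\notin(2,t_*-2)$.

**Step 2: a flow whose force conserves momentum and energy locally.** As $n_0$ is smooth and nonnegative, $\int|\nabla_xn_0|^2/n_0\,dy$ is locally bounded. Choose a smooth radial $\vartheta_0>0$ with $\vartheta_0+|\nabla\vartheta_0|\le e^{-r}$ and $\iint\vartheta_0^4|\nabla_xn_0|^2/n_0<\infty$. Let $\zeta_2(t)$ equal $1$ on $[2,t_*-2]$ and vanish outside $(1,t_*-1)$. Put
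$$
\vartheta=\varepsilon_2\zeta_2\vartheta_0,\qquad p=-\tilde\rho\vartheta^2-\int_r^\infty\tilde\rho V^2\frac{dr'}{r'},\qquad n(t,x,y)=n_0(\Phi_t^{-1}x,y).
$$

On $[0,1]$ and $[t_*-1,t_*]$, let $F_t$ be the distribution of position, velocity and label for the paths $\Phi_t(\mathsf m_{\zeta_1(t)Z}\,y)$. Here $\zeta_1$ vanishes near $0$ and $t_*$, and equals $1$ near $[1,t_*-1]$. These two intervals cost $O(\varepsilon_1)$.

In between, let $F_t$ be the image of $n\,\mathcal M(t,x,w)\,dx\,dw\,dy$ under $\xi=V+\vartheta w$. Here $\mathcal M$ is a probability density in $w$ with mean zero and
$$
\tilde\rho\vartheta^2\!\int(w\otimes w-I)\mathcal M\,dw=\mathsf s\,(e_r\otimes e_\theta+e_\theta\otimes e_r),\qquad
\tfrac12\tilde\rho\vartheta^3\!\int|w|^2w\,\mathcal M\,dw=\mathsf q\,e_r .
$$
To construct $\mathcal M$, add to the standard Gaussian a combination of fixed test functions dual to the monomials of degree at most three. The coefficients are $O(1/t_*)$, so $\mathcal M$ is at least half the Gaussian for large $t_*$.

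The functions $(\partial_t+V\cdot\nabla_x)\mathcal M$, $w\mathcal M$ and $\nabla_x(w\mathcal M)$ are $w$-divergences of fields bounded by $C\mathcal M$. So there is a field $\mathsf a$, with $|\mathsf a|\le C(1+\vartheta|\nabla_x n|/n)$, such that
$$
\partial_t(n\mathcal M)+\operatorname{div}_x\big((V+\vartheta w)n\mathcal M\big)+\operatorname{div}_w(\mathsf a\,n\mathcal M)=0 .
$$
Hence (7) holds with
$$
g=\varrho\,(\mathcal TV+w\,\mathcal T\vartheta+\vartheta\mathsf a)+\nabla p\ \in L^2(F_t\,dt).
$$
The intervals $[1,2]$ and $[t_*-2,t_*-1]$ cost at most $C\varepsilon_1+C(\varepsilon_1)\varepsilon_2$, independently of $t_*$.

For $2<t<t_*-2$, test (7) with $\varrho\xi$ and $\varrho|\xi|^2/2$. By (8),
$$
\int gF\,d\xi\,dy=0,\qquad\int g\cdot\xi\,F\,d\xi\,dy=0.\tag{9}
$$
For these times, $F$ is a smooth function, positive exactly on $\mathcal O\times\mathbb R^2_\xi$, where
$$
\mathcal O=\{(t,x,y):2<t<t_*-2,\ n>0\}.
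$$

**Step 3: decomposition of the force.** An *elementary flux* is a field $a(t,x)H(\xi,y)e$ such that:

- $e$ is a unit vector and $a,H\in C_c^\infty$;
- $\operatorname{supp}a\times\operatorname{supp}_yH\subset\mathcal O$;
- $H$ has zero integral on every hyperplane $\{(\xi,y):\xi\cdot e=\text{const}\}$.

Let $W\in L^2(F_t\,dt)$ satisfy $\int aH\,W\cdot e=0$ for all elementary fluxes. The $y$-sections of $\mathcal O$ are connected, so $W\cdot e$ depends only on $(t,x,\xi\cdot e)$. Taking $e$ parallel to $e_1$, $e_2$ and $e_1+e_2$ gives $W=W_0(t,x)+\lambda(t,x)\xi$ with $\lambda$ scalar. By (9), $W$ is orthogonal to $g$.

Thus on $(2,t_*-2)$ the flux $J$ is a finite sum of elementary fluxes plus a remainder of arbitrarily small cost.

**Step 4: conclusion.** Remove the elementary fluxes one at a time using Lemma 5 below, keeping $F$ within a factor $2$ of its original value. The resulting flow has small cost, and is unchanged for large $r$.

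Finally, for $R$ large, cut off $\vartheta_0$ in $R<r<2R$, and cut off the stream function of $\mathsf m_Z$ in $3R<r<4R$. This leaves the flow unchanged in $r\le R$, and leaves $n$ unchanged where $\vartheta\neq0$. By the formulas of Step 2, the cost in $r\ge R$ tends to zero as $R\to\infty$. The moment bound follows from the Gaussian decay. ∎

### 3.2. Replacing an elementary flux by pressure

**Lemma 5.** *Let $(F,p,J)$ be a kinetic flow which, for $2<t<t_*-2$, is a smooth function positive exactly on $\mathcal O\times\mathbb R^2$, with $\int F\,d\xi\,dy\equiv1$. Let $aHe$ be elementary and $\eta>0$. Then there is a kinetic flow*
$$
(F+G,\ p+P,\ J-aHe+J')
$$
*with $G\in C_c^\infty(\mathcal O\times\mathbb R^2)$, $|G|\le\eta F$ and $\|J'\|_F\le\eta$. The functions $P$ and $J'/F$ are bounded, with compact $(t,x)$-support in $(2,t_*-2)\times\mathbb R^2$.*

*Proof.* Assume $e=e_1$. We construct $G$ with
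$$
\int G\,d\xi\,dy=0,\qquad\mathcal TG=-\operatorname{div}_\xi Z .
$$
Then (7) holds for the new flow if we set
$$
J'=\varrho Z+aHe_1+(F+G)\nabla P+G\nabla p.\tag{10}
$$
For a vector field $Y$, put $G[Y]=-\operatorname{div}_xY-\operatorname{div}_\xi\mathcal TY$. Commuting derivatives gives
$$
\mathcal TG[Y]=-\operatorname{div}_\xi\mathcal T^2Y,\qquad\int G[Y]\,d\xi\,dy=-\operatorname{div}_x\int Y\,d\xi\,dy.\tag{11}
$$

**Parameters.** We make four choices, in the following order.

1. Let $\nu=\int F/\varrho\,d\xi\,dy$. Choose test functions $\pi_1,\pi_2$ of $(t,x)$ such that $ae_1-\nu\nabla\pi_1-\nabla^\perp\pi_2$ is small in $L^2$. This is possible because an $L^2(\mathbb R^2)$ field $W$ with $\operatorname{curl}W=0$ and $\operatorname{div}(\nu W)=0$ vanishes.
2. Choose $\delta>0$ small.
3. Choose $\tilde F=\zeta F$, with $\zeta\in C_c^\infty(\mathcal O\times\mathbb R^2;[0,1])$, such that $\int(F-\tilde F)\,d\xi\,dy$ is uniformly small on a large compact set of $(t,x)$. This uses Dini's theorem. Then
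$$
\mathsf r=\Big(ae_1-\nabla\pi_1\int\tilde F/\varrho\,d\xi\,dy-\nabla^\perp\pi_2\Big)\Big/\int\tilde F\,d\xi\,dy
$$
is a test field, small in $L^2$.
4. Choose $N$ large.

Let $s\in[-\frac12,\frac12)$ be $Nt$ modulo $1$, and put
$$
\tau=Ns,\qquad\psi=N^2x_1,\qquad w_N=1+N\langle\tau\rangle^{-2}.
$$
Then $\mathcal T(\psi-\xi_1\tau)=0$ within each period, and the mean of $w_N$ over a period is bounded independently of $N$.

Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Fix a test function $\tilde a$ equal to $1$ on $\operatorname{supp}a$, with $\operatorname{supp}\tilde a\times\operatorname{supp}_yH\subset\mathcal O$. Fix a Schwartz function $h$ such that $\int h(\tau)e^{i\xi_1\tau}d\tau$ has compact support and equals $1$ on the $\xi_1$-support of $H$.

Error terms written $O(\cdot)$ are supported in compact subsets of $\mathcal O\times\mathbb R^2$ independent of $N$. When the bound contains a negative power of $N$, its constant may depend on the first three choices.

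**Modulation and pressure pulse.** Put
$$
Y_0=-2\delta N^{-2}\chi(s)\,aH\sin(\psi-\xi_1\tau)\,e_1,\qquad
P_1=-\frac{\tilde a\,\chi(s)}{\delta N}\operatorname{Im}\big(h(\tau)e^{i\psi}\big).
$$
The hyperplane condition gives $\int Y_0\,d\xi\,dy=0$. Both $G[Y_0]$ and $\mathcal T^2Y_0$ are supported in $\operatorname{supp}(aH)$ and bounded by $C(a,H)\delta$. More precisely,
$$
G[Y_0]=2\delta aH\cos(\psi-\xi_1\tau)+O(\langle\tau\rangle/N).
$$
Multiplying out, we obtain
$$
(\tilde F+G[Y_0])\nabla P_1+aHe_1=-\varrho\,(S_1+S_2+aB'')\,e_1+O(w_N/N).\tag{12}
$$
Here $S_j=N\chi\operatorname{Re}(e^{ij\psi}\sigma_j)$, with
$$
\sigma_1=\frac{h(\tau)\,\tilde a\tilde F}{\delta\varrho},\qquad\sigma_2=\frac{h(\tau)e^{-i\xi_1\tau}aH}{\varrho}.
$$
The function $B(s,\xi,y)$ is the mean-zero periodic solution of
$$
\varrho B''=H\big[N\chi\operatorname{Re}(h(\tau)e^{i\xi_1\tau})-c_N(\xi_1)\big],
$$
where primes denote $\partial_s$ and $c_N$ makes the bracket mean-free. By the choice of $h$, $c_N=1+O(1/N)$ on $\operatorname{supp}H$. This is what cancels $aHe_1$ in (12). The functions $B$, $B'$ and their $\xi$-derivatives are bounded, and $|B''|\le C(H)w_N$.

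**The oscillating terms.** For $j=1,2$ we solve
$$
(\partial_\tau+ij\xi_1)\Gamma=-\partial_{\xi_1}\sigma_j,\qquad\int\Gamma\,d\xi\,dy=0,\tag{13}
$$
for $\tau\in\mathbb R$, with $(t,x)$ as parameters. The first equation is solved by
$$
\Gamma_0=-\int_0^\infty e^{-ij\xi_1\lambda}\,\partial_{\xi_1}\sigma_j(\tau-\lambda)\,d\lambda .
$$
Integration by parts in $\xi_1$ shows that $\int\Gamma_0\,d\xi\,dy$ is Schwartz in $\tau$. Like $\sigma_j$, it has compact frequency support in $\tau$. It therefore equals $\int e^{-ij\xi_1\tau}q(t,x,\xi_1)\,d\xi_1$ for some $q\in C_c^\infty$.

Let $\omega_1(\xi_2,y)$ be a test function of integral one, with $y$-support in $\operatorname{supp}_yH$. Then $\Gamma=\Gamma_0-e^{-ij\xi_1\tau}q\,\omega_1$ solves (13). Moreover, $e^{ij\xi_1\tau}\Gamma$ is bounded with all its derivatives and has fixed compact support in $\mathcal O\times\mathbb R^2$.

Take a test function $\omega_2(\xi)$ of integral one, and set
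$$
Y_j=N^{-3}\chi\operatorname{Re}\frac{e^{ij\psi}\Gamma}{ij},\qquad
I_j=\int\mathcal TY_j\,d\xi,\qquad G_j=\partial_{x_1}Y_j+I_j\,\partial_{\xi_1}\omega_2 .
$$
Then $\int G_j\,d\xi\,dy=0$ and $\int\mathcal TG_j\,d\xi=0$ exactly.

On the support of $\chi'$ we have $|\tau|\ge N/4$. Integrating by parts in $\xi_1$ there shows that $\int\chi'\Gamma\,d\xi$ decays faster than any power of $N$, and that
$$
\chi'\Gamma=\partial_{\xi_1}O(1/N)+O(1/N).
$$
Hence $|I_j|\le CN^{-3}$, $|\nabla_{t,x}I_j|\le C/N$ and $G_j=O(1/N)$. Furthermore,
$$
\mathcal TG_j+\partial_{\xi_1}S_j=\chi'\operatorname{Re}(e^{ij\psi}\Gamma)+O(1/N)=\operatorname{div}_\xi O(1/N).\tag{14}
$$
In the last step we used that a mean-zero function supported in a fixed $\xi$-box is the divergence of a field of comparable size supported in that box.

**The mean term.** Put $b(s)=\int B\,d\xi\,dy$ and
$$
Y_3=N^{-2}\big[aBe_1-b\,\tilde F(\varrho^{-1}\nabla\pi_1+\mathsf r)\big],\qquad P_2=b''\pi_1 .
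$$
Then $\int Y_3\,d\xi\,dy=N^{-2}b\,\nabla^\perp\pi_2$ is divergence-free, $G[Y_3]=O(1/N)$, and
$$
\varrho\mathcal T^2Y_3=\varrho aB''e_1-\tilde F\nabla P_2-\varrho b''\tilde F\mathsf r+O(1/N).\tag{15}
$$

**Summation.** Let $G=G[Y_0]+G_1+G_2+G[Y_3]$ and $P=P_1+P_2$. Combining (10)–(15) gives
$$
J'=-\varrho b''\tilde F\mathsf r+\big(\varrho\mathcal T^2Y_0+G[Y_0]\nabla(p+P_2)\big)+(F-\tilde F)\nabla P+O(w_N/N).
$$
We have $|b''|\le C(H)w_N$ and $|\nabla P|\le C(\pi_1,\delta)w_N$. So, as $N\to\infty$, the costs of these four terms are at most
$$
C(H)\|\mathsf r\|_{L^1L^2}+o(1),\qquad C(\pi_1)\,\delta,\qquad C(\pi_1,\delta)\sup_{\operatorname{supp}P}\Big(\int(F-\tilde F)\,d\xi\,dy\Big)^{1/2},\qquad o(1).
$$
The four choices make them small in turn. Finally, $|G|\le\eta F$ for $\delta$ small and $N$ large. ∎

### 3.3. Proof of Theorem 3

The superposition principle [1, Theorem 8.2.1] states that a finite positive solution of a continuity equation with square-integrable velocity field is a superposition of integral curves. Apply it to the flow of Lemma 4, which is at rest outside some disc $B_R$, restricted to $B_{8R}$.

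We obtain a measure $\mathfrak P$ on closed $H^2$ paths $\gamma$, whose marginal at each time is Lebesgue measure on $B_{8R}$. It satisfies
$$
\int_0^{t_*}\|\bar\rho(\gamma(0))\ddot\gamma+\nabla p(t,\gamma)\|_{L^2(\mathfrak P)}\,dt=\|J\|_F.\tag{16}
$$
We realize these paths as thin horizontal layers.

Write $\mathfrak P$ as the image of $|B_{8R}|\,d\alpha$, $\alpha\in\mathbb R/\mathbb Z$, under $\alpha\mapsto y_\alpha+d_\alpha(\cdot)$. Here $d_\alpha(0)=d_\alpha(t_*)=0$ and $|d_\alpha|\le2R$. Odd reflection in time and mollification give smooth $y^j,d^j$ with the same two properties, such that $y^j\to y$ in measure and $d^j\to d$ in $L^2_\alpha H^2_t\cap L^4_\alpha W^{1,4}_t$.

For $|d|\le2R$, let $T_d$ be an area-preserving diffeomorphism supported in $B_{5R}$ and equal to translation by $d$ on $B_{2R}$. By cutting off a linear stream function, we can take it smooth in $d$ with $T_0=\mathrm{id}$. With a planar mollifier $\varphi\geq0$, put
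$$
c^j_\alpha(x)=\frac{\varphi(x-y^j_\alpha)+1/j}{\int_0^1(\varphi(x-y^j_{\alpha'})+1/j)\,d\alpha'},\qquad
C^j(t,x)=\int_0^1c^j_\alpha\big(T^{-1}_{d^j_\alpha(t)}x\big)\,d\alpha .
$$
The function $C^j-1$ has mean zero, is supported in $\overline{B_{5R}}$, and vanishes at $t=0,t_*$. Since $\int\varphi(x-\gamma(t))\,d\mathfrak P=1$ on $B_{7R}$, it tends to zero in $H^2_tC^k_x$ for every $k$.

Let $\mathcal B$ be Bogovskii's right inverse of the divergence in $B_{6R}$. Following Moser's method, let $\Psi^j_t$ be the flow from $\lambda=0$ to $\lambda=1$ of
$$
\frac{\mathcal B(C^j-1)}{(1-\lambda)C^j+\lambda}.
$$
It pushes the density $C^j(t)$ forward to $1$. It is the identity at $t=0,t_*$, and it tends to the identity in $H^2_tC^2_x$.

Drop the index $j$. Put $g_\alpha(t)=\Psi_t\circ T_{d_\alpha(t)}$, and let $c_\alpha(t)$ be the push-forward of $c_\alpha$ by $g_\alpha(t)$. Then $\int_0^1c_\alpha(t,x)\,d\alpha=1$. For an integer $l$, define
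$$
\Xi_t(x,\alpha)=\Big(g_\alpha(t,x),\ \frac1l\int_0^\alpha c_{\alpha'}\big(t,g_\alpha(t,x)\big)\,d\alpha'\Big).
$$
This is a diffeomorphism of $\mathbb R^3$ with Jacobian $c_\alpha(x)/l$, which does not depend on $t$. So $X_t=\Xi_t\circ\Xi_0^{-1}$ preserves volume. It also preserves the plane $z=0$ and commutes with vertical translation by $1/l$. It is the identity for $r\ge6R$ and at $t=t_*$.

Its vertical velocity and acceleration are $O(1/l)$. Let $l\to\infty$, and then $j\to\infty$. The force integral in Theorem 3 tends to
$$
\int_0^{t_*}\Big(\iint|\bar\rho(\gamma(0)+x)\ddot\gamma+\nabla p(t,\gamma+x)|^2\varphi(x)\,dx\,d\mathfrak P\Big)^{1/2}dt .
$$
As $\varphi$ concentrates, this tends to (16). In the same limits, the end velocities tend to $V_0'$ and $V_1'$ in $L^2$. ∎

## 4. An amplifier on an infinite tube

Assume (B), and fix $m<\rho_-<\rho_+<M$ with
$$
K(\rho_+)-K(\rho_-)>2\mu(\rho_+).
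$$
On $\mathbb R^3$, let $\|\cdot\|_*$ be the supremum of the $L^2$ norms over unit slabs $\{z_0<z<z_0+1\}$. Write $\rho_n\Rightarrow\bar\rho$ if the following hold:

- the values of $\rho_n$ stay in a compact subset of $(0,\infty)$;
- $\limsup_n\|\rho_n\|_{C^k(\mathbb R^3)}<\infty$ for each $k$;
- $\rho_n\to\bar\rho$ uniformly on each cylinder $\{r\le R\}$.

**Proposition 6.** *For each $\varepsilon>0$ there is a smooth $\bar\rho_0(r)\in[\rho_-,\rho_+]$, constant for large $r$, with the following property. Let $\bar\rho(t)$ be its evolution under (2) with $u=0$. Let $A=A_n\to\infty$ and $\rho^0_n\Rightarrow\bar\rho(1)$.*

*Then for large $n$ there is a triple $(\rho,u,p)$ with initial density $\rho^0_n$, on a time interval of length at most $C$. It is piecewise $C^1$ in time with at most $C$ jumps, and satisfies (i)–(iv), with $C$ independent of $n$.*

*(i) Equation (2) holds between the jumps, and the jumps of $\rho$ are at most $CA^{-100}$.*

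*(ii) $u$ and $p$ vanish for $r\ge C$, and $\int u_3\,dx_1dx_2=0$. Also $\|\rho\|_{C^4}\le C$, $\|u\|_{C^3}\le CA$ and $\|p\|_{C^1}\le CA^2$. The total variation of $t\mapsto u(t)\in L^\infty$ is at most $CA$.*

*(iii) With $f$ given by (4), and $u$ extended by zero in time,*
$$
\int\|f-\mathcal R(\rho)\|_*\,dt+\sum_{\rm jumps}\|u(t+)-u(t-)\|_*\le\varepsilon A .
$$

*(iv) During some time interval, $u$ has $L^2$ norm at least $A$ on every unit slab.*

*Proof.* In this proof, "cost" means the left side of (iii).

**Step 1: one engine.** Work in the plane. Take the Rankine vortex $U=\min(r,1/r)e_\theta$, with density $\rho_-$ for $r<1$ and $\rho_+$ for $r>1$. Its gradient is antisymmetric inside the unit disc and symmetric outside. Hence
$$
Q(U)=2\pi\big[K(\rho_-)+2\mu(\rho_+)-K(\rho_+)\big]<0 .
$$
Cutting off $U$ near $0$ and $\infty$ changes $\nabla U$ arbitrarily little in $L^2$. We then smooth the density. This gives a swirl $U^+$ supported inside a closed annulus $\mathcal N$, and a smooth profile $\Theta(r)\in[\rho_-,\rho_+]$, such that:

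- $\Theta=\rho_+$ near $0$ and near $\infty$;
- $\Theta'>0$ on $\mathcal N$;
- $Q_\Theta(U^+)<0$.

A rapidly oscillating swirl $U^-$ inside $\mathcal N$ has $Q_\Theta(U^-)>0$, since the leading term is $\int\mu|\partial_rU^-|^2$. Normalize so that $\int\Theta|U^\pm|^2=1$.

Let $\Theta(t)$ evolve by pure diffusion, and define the swirls $U^\pm(t)=U^\pm-t\,\Theta^{-1}\mathcal L_\Theta U^\pm$. For small $\tau$ we have $\partial_r\Theta(t)>0$ on $[0,\tau]\times\mathcal N$, and by (5),
$$
\begin{gathered}
\int_0^\tau\|\Theta(t)\partial_tU^\pm+\mathcal L_{\Theta(t)}U^\pm(t)\|_{L^2}\,dt\le C\tau^2,\\
\lambda_\pm:=\|\Theta(\tau)^{1/2}U^\pm(\tau)\|_{L^2}=1-\tau Q_\Theta(U^\pm)+O(\tau^2).
\end{gathered}\tag{17}
$$

**Step 2: a chain of engines.** Start from the number $\tau$. Multiply repeatedly by $\lambda_+$ until it exceeds $2\sqrt{\rho_+}$, and then by $\lambda_-$ until it is below $\tau$. This defines signs $s_1,\dots,s_{j_*}$. The numbers obtained sum to at most $C/\tau$.

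For large $\Lambda$, put
$$
\bar\rho_0(r)=\rho_++\sum_{j=1}^{j_*}\big(\Theta(r/\Lambda^j)-\rho_+\big),\qquad t_0=1,\qquad t_j=t_{j-1}+\tau\Lambda^{2j}.
$$
By (P1) and (P2), $\bar\rho(t_{j-1}+\Lambda^{2j}t,\Lambda^jx)\to\Theta(t,x)$ smoothly on $[0,\tau]\times\mathcal N$ as $\Lambda\to\infty$. On $[t_{j-1},t_j]$, define
$$
U_j(t,x)=\alpha_j\Lambda^{-j}U^{s_j}\big(\Lambda^{-2j}(t-t_{j-1}),\Lambda^{-j}x\big).
$$
Here $\alpha_1=\tau$, and $\alpha_{j+1}>0$ is fixed by requiring $\int\bar\rho|U_{j+1}|^2=\int\bar\rho|U_j|^2$ at time $t_j$.

The quantities in (17) are invariant under this scaling, so $\alpha_{j+1}/\alpha_j\to\lambda_{s_j}$. For large $\Lambda$, some $U_j$ therefore reaches $L^2$ norm $3/2$, while
$$
\|U_1(t_0)\|_{L^2}+\|U_{j_*}(t_{j_*})\|_{L^2}+\sum_j\int\|\bar\rho\,\partial_tU_j+\mathcal L_{\bar\rho}U_j\|_{L^2}\,dt\le C\tau.\tag{18}
$$
Fix $\tau$ with $C\tau<\varepsilon/2$, and then fix $\Lambda$.

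We now follow $AU_1,\dots,AU_{j_*}$ in turn, keeping $\rho\Rightarrow\bar\rho$ at every junction. Each engine is prepared by Step 3 and run by Step 4. Consecutive engines are connected by Step 5. During Steps 3 and 5, which take time $O(1/A)$, the reference $\bar\rho$ is frozen.

Write $U=U_j$ and $\bar p=-\int_r^\infty\bar\rho U^2\,dr'/r'$. For a function $\sigma$, let $\hat\sigma$ be its mean in $\theta$, and let $\sigma^\circ=\sigma-\hat\sigma$.

**Step 3: making the density axisymmetric near the engine.** Choose annuli
$$
\Lambda^j\mathcal N=\mathcal N_0\Supset\mathcal N_1\Supset\dots\Supset\mathcal N_{200}\Supset\operatorname{supp}U .
$$
Suppose $\rho\Rightarrow\bar\rho$, and $\rho^\circ$ has size $\eta_i$ in each $C^k(\mathcal N_i\times\mathbb R)$. Initially $\eta_0=o(1)$.

Since $\partial_r\bar\rho>0$, the level curves $\{\rho=c\}$ in each horizontal plane are graphs $r^2/2=a(c,\theta,z)$. Move them to $a-\lambda\chi(c)a^\circ$, $0\le\lambda\le1$. Here $\chi$ is a fixed cutoff, equal to $1$ near $\bar\rho(\mathcal N_{i+1})$ and supported in the interior of $\bar\rho(\mathcal N_i)$.

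This motion is generated by the horizontal divergence-free field $b(\lambda)$ whose stream function equals $\chi(c)\partial_\theta^{-1}a^\circ$ on the moving curves. Both $b$ and $\partial_\lambda b$ are $O(\eta_i)$ in each $C^k$. The transported density is axisymmetric on $\mathcal N_{i+1}$.

Let $\Phi$ be the flow of the frozen swirl $U$. For a time $\tau_i=A^{-1-i/2}$, use
$$
u=AU+\tau_i^{-1}(\Phi_{At})_*\,b(t/\tau_i),\qquad p=A^2\bar p .
$$
By induction and (P3), we have $\eta_i/\tau_i=o(A)$ and $\eta_{i+1}=O(\tau_i)$, and $\rho\Rightarrow\bar\rho$ persists. Also
$$
f-\mathcal R(\rho)=A^2(\rho-\bar\rho)\,U\cdot\nabla U+O(A+\eta_i/\tau_i^2),
$$
so each stage costs $o(A)$, jumps included. After the stages $i=0,\dots,199$, we have $\rho^\circ=O(A^{-100})$ on $\mathcal N_{200}$.

**Step 4: keeping it axisymmetric while the engine runs.** Let $\omega=\omega_0^3$, where $\omega_0(r)\in[0,1]$ is smooth, vanishes near $\operatorname{supp}U$, and equals $1$ outside a compact subset of the interior of $\mathcal N_{200}$. Put $\mathcal I\sigma=\hat\sigma+\omega\sigma^\circ$. We seek a solution of (2) of the form $\rho=\mathcal I\sigma$, with a small drift $b$.

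Define
$$
h=\sigma^\circ\int_0^1\kappa(\hat\sigma+\lambda\omega\sigma^\circ)\,d\lambda,\qquad\Psi=K(\hat\sigma)+\omega\hat h+h^\circ .
$$
Then $K(\mathcal I\sigma)=\mathcal I\Psi$, and $\Delta\mathcal I\Psi=\mathcal I\Delta\Psi+[\Delta,\omega]h^\circ$. Let $b$ be the horizontal divergence-free field with
$$
b_r=\frac{[\Delta,\omega]h^\circ}{\partial_r\hat\sigma},\qquad b_\theta=-\partial_\theta^{-1}\partial_r(rb_r).
$$
It is supported in $\operatorname{supp}\omega'$. The coefficients of $[\Delta,\omega]$ are divisible by $\omega_0$, so the expression $e=b\cdot\nabla\sigma^\circ+(\omega'/\omega)\,b_r\sigma^\circ$ has smooth coefficients. Moreover,
$$
b\cdot\nabla\mathcal I\sigma=[\Delta,\omega]h^\circ+\mathcal I(\omega\hat e+e^\circ).
$$
So $(\mathcal I\sigma,b)$ solves (2) provided that
$$
\partial_t\sigma=\Delta K(\sigma)+\mathcal E(\sigma),\qquad
\mathcal E(\sigma):=\Delta(\Psi-K(\sigma))-\omega\hat e-e^\circ.\tag{19}
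$$

The term $\mathcal E(\sigma)$ is supported in $\mathcal N_{200}$ and depends only on $\sigma$ there. Near $\bar\rho$, it is a smooth map between the parabolic Hölder spaces of orders $k+\frac52$ and $k+\frac12$. Both $\Psi-K(\sigma)$ and $e$ vanish to second order in $\sigma^\circ$. Hence $\mathcal E(\bar\rho)=0$ and $D\mathcal E(\bar\rho)=0$.

Let $\sigma_n^*$ be the evolution by pure diffusion of the density left by Step 3. By (P1) and (P2), it is bounded in each of these spaces for large $n$, and it converges to $\bar\rho$ in them on cylinders. For $\varsigma=\sigma-\sigma_n^*$, with $\varsigma=0$ initially, (19) reads
$$
\partial_t\varsigma-\Delta(\kappa(\sigma_n^*)\varsigma)=\Delta\big(K(\sigma_n^*+\varsigma)-K(\sigma_n^*)-\kappa(\sigma_n^*)\varsigma\big)+\mathcal E(\sigma_n^*+\varsigma).
$$
By the Schauder estimates on $\mathbb R^3$, the operator on the left has a uniformly bounded inverse. The right side is $o(1)$ at $\varsigma=0$, and has Lipschitz constant $O(\delta)+o(1)$ on the ball of radius $\delta$. The contraction principle gives a solution with $\varsigma\to0$ and $b\to0$. By uniqueness, this convergence holds in each of the Hölder spaces.

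Replacing the density by $\mathcal I\sigma$ at the initial instant is a jump of size $O(A^{-100})$. After that, $\rho=\mathcal I\sigma$ is exactly axisymmetric near $\operatorname{supp}U$. Using Yih's substitution [17], put
$$
W=(\bar\rho/\rho)^{1/2}U,\qquad u=AW+b,\qquad p=A^2\bar p .
$$
Then $\operatorname{div}W=0$, $W\cdot\nabla\rho=0$ and $\rho W\cdot\nabla W+\nabla\bar p=0$. The supports of $W$ and $b$ are disjoint. So (2) holds, and
$$
f-\mathcal R(\rho)=A\big(\bar\rho\,\partial_tU+\mathcal L_{\bar\rho}U+o(1)\big).
$$

**Step 5: passing to the next engine.** Apply Theorem 3 to $\bar\rho(t_j)$, $U_j(t_j)$ and $U_{j+1}(t_j)$, with a small accuracy $\varepsilon'$. Call the result $(u',p')$, and use $u=Au'(At)$, $p=A^2p'(At)$.

By (P3), the density is transported up to an error $O(1/A)$. Since $X_{t_*}=\mathrm{id}$, we again have $\rho\Rightarrow\bar\rho(t_j)$ at the end. The term $\mathcal L_\rho u$ costs $O(1)$. So this stage costs at most $(C\varepsilon'+o(1))A$, jumps included.

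Choose $\varepsilon'$ with $Cj_*\varepsilon'<\varepsilon/4$. Together with (18), this gives (iii). Properties (i), (ii) and (iv) follow directly from the construction. ∎

## 5. Proof of Theorem 1

We bring light and heavy fluid together at shrinking scales, as in the loss-of-continuity examples of [16]. At a sparse sequence of scales we insert a long, thin amplifier.

Rescaling $u$ to $\ell^{-1}u(t/\ell^2,x/\ell)$ preserves the equations. It multiplies both $\|u\|_{L^2}$ and the cost by $\ell^{1/2}$.

### 5.1. The cost of localized motions

A *move* with parameters $(\ell,H,P)$, where $\ell\le\min(H,\frac12)$ and $P\ge1$, is a pair $(u,p)$ with $\operatorname{div}u=0$ supported in
$$
\{t_0\le t\le t_0+\ell^2,\ \operatorname{dist}(x,\Sigma)\le\ell\},
$$
where $\Sigma$ is a segment of length at most $H$. We require
$$
|\nabla^ju|\le(P/\ell)^{j+1}\quad(j\le3),\qquad|\nabla p|\le(P/\ell)^3,\qquad\int\|\partial_tu\|_{L^\infty}dt\le P^3/\ell .
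$$
For $t\ge t_0$, put $d=\operatorname{dist}(x,\Sigma)+\sqrt{t-t_0}$. The *near* and *far weights* of the move are
$$
\mathfrak n=(P^3\ell^{-3}+|\partial_tu|)\,1_{\{d\le4\ell\}},\qquad\mathfrak f=(\ell+d)^{-3}.
$$
Both are zero for $t<t_0$. Direct integration up to a time $T\le1$ gives
$$
\|\mathfrak n\|_{L^1L^2}\le CP^3H^{1/2},\qquad
\|\mathfrak f\|_{L^1L^2}\le CH^{1/2}\log(1/\ell)+C(T-t_0)^{1/4}.\tag{20}
$$

**Lemma 7.** *If $(u,p)$ is a sum of moves with disjoint time supports, and $\rho_0$ is smooth, then*
$$
|f|\le C(\rho_0)+C\sum_i(\mathfrak n_i+\mathfrak f_i).
$$

*Proof.* Fix $(t,x)$, and consider the moves that have begun by time $t$. Let $h$ be the least of the following numbers:

- a scale $h_0\le1$ at which $\rho_0$ satisfies the condition in (P1);
- $\ell_i/P_i$, for each move with $d_i\le4\ell_i$;
- $d_i/4$, for each other move.

The backward cylinder of radius $h$ misses the supports of the moves with $d_i>4\ell_i$. So (P1) applies, and (4) gives $|f|\le C(h^{-3}+|\partial_tu|)$. ∎

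### 5.2. The basic motion

Fix $\gamma>0$ with $m<\rho_--\gamma$ and $\rho_++\gamma<M$. Put $L_k=2^{-k}$, and let $k_0$ be large. We first reach a state with $u=0$ and
$$
\rho\le\rho_--\gamma\ \text{ on }B(-2L_{k_0}e_1,L_{k_0}),\qquad\rho\ge\rho_++\gamma\ \text{ on }B(2L_{k_0}e_1,L_{k_0}).\tag{21}
$$

For part (a), switch off $u_0$ quickly. Then translate small balls around a minimum and a maximum of the density into these positions. By (P3), doing this fast enough gives (21). It takes an arbitrarily short time and has finite cost. We then restart the clock.

For part (b), take $u_0=0$ and $\rho_0(x)=\rho_*(x/L_{k_0})$. Here $\rho_*$ is a fixed smooth profile, constant outside a ball, with range $[m,M]$ and giving (21). Then $\|v_0\|_{L^2}=O(L_{k_0}^{1/2})$. In Lemma 7, add a zero move at $t=0$ with parameters $(CL_{k_0},CL_{k_0},C)$, covering $\operatorname{supp}\nabla\rho_0$. We may then take $h_0=1$, so $C(\rho_0)$ does not depend on $k_0$.

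Write $x_h=(x_1,x_2)$. Fix $\psi_0\in C_c^\infty(\mathbb R^2)$ with $\nabla^\perp\psi_0=\pm2e_1$ on the unit discs centred at $\pm2e_1$. For a decreasing $\ell(t)$ and a cutoff $\zeta(z)$, put
$$
u=\zeta(z)\,\nabla^\perp\big[\dot\ell\,\ell\,\psi_0(x_h/\ell)\big],\qquad p=0.\tag{22}
$$
Where $\zeta=1$, this field translates the discs of radius $\ell$ centred at $\pm2\ell e_1$.

In *round* $k\ge k_0$, use (22) to decrease $\ell=L(t)$ smoothly from $L_k$ to $L_{k+1}$ in time $L_k^2/k^2$. Take $\zeta$ to be a cutoff at scale $L_k$, equal to $1$ for $|z|\le L_k$. This is a move with parameters $(CL_k,CL_k,Ck^2)$. By (20), the weights of all rounds have total norm tending to zero as $k_0\to\infty$.

Before some rounds we insert a *burst*, during which $L(t)$ stays constant. A burst before round $k$ lasts at most $2L_k^2/k^2$, and its velocity is supported in $\{\eta L_k<z<3\eta L_k\}$, for a small fixed $\eta$. Whatever bursts are inserted, the total time $T$ is $O(L_{k_0}^2)$, and the time remaining at scale $L_k$ is $O(L_k^2)$.

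Apply (P4) with centres $c_\pm=\pm2L(t)e_1$. Take radius $L(t)$ before the first burst. Afterwards take $\min(L(t),\eta L_k)$, where $k$ indexes the latest burst begun. No burst meets these balls, and
$$
\int R^{-2}\,dt\le C\eta^{-2}\sum_{k\ge k_0}k^{-2}.
$$
Choose $\eta$ small and then $k_0$ large. Whenever the scale $L_k$ is reached with $k$ sufficiently far beyond the previous burst, we obtain
$$
\rho\le\rho_-\ \text{ on }B(c_-,3\eta L_k),\qquad\rho\ge\rho_+\ \text{ on }B(c_+,3\eta L_k).\tag{23}
$$

### 5.3. A burst

Fix $\varepsilon>0$ and the earlier bursts. Let $\bar\rho_0$ be given by Proposition 6. For each large $k$ we define a candidate burst, and at the end we select one. Constants may now depend on $\varepsilon$. Put
$$
L=L_k,\qquad H=L/k^2,\qquad z_k=2\eta L,\qquad\ell_*=L^{10},\qquad A=(\varepsilon H)^{-1/2}.
$$

**(a) Waiting.** Take $u=0$ for a time $L^2/k^2$. Then (23) still holds, and $|\nabla\rho|\le Ck/L$ by (P1). Hence $\rho=\rho_k^\pm+O(1/k)$ on $B(c_\pm+z_ke_3,6H)$, for constants $\rho_k^-\le\rho_-$ and $\rho_k^+\ge\rho_+$. Pass to a subsequence along which $\rho_k^\pm\to\rho_\infty^\pm$.

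**(b) Bringing two threads together.** Use (22) with $\zeta=1$ for $|z-z_k|\le5H$ and $\zeta=0$ for $|z-z_k|\ge6H$. Halve $\ell$ repeatedly from $L$ to $\ell_*$, each halving taking time $\ell^2/k^6$.

Apply (P4) with centres $(\pm2\ell,0,z)$ and radius $\min(H,\ell)$. Then $\int R^{-2}\le C/k^2$, so at the end
$$
|\rho-\rho_k^\pm|\le C\,|x_h\mp2\ell_*e_1|^2/\ell_*^2+C/k\qquad\text{for }|z-z_k|\le4H.\tag{24}
$$

**(c) Building the profile.** For $\delta>0$, choose finitely many disjoint closed discs covering $B_{1/\delta}\subset\mathbb R^2$ up to area $\delta$. Give each disc a sign. Since $\rho_\infty^-\le\bar\rho_0\le\rho_\infty^+$, we can do this so that the function equal to $\rho_\infty^\pm$ on the discs of sign $\pm$ converges weak-$*$ to $\bar\rho_0$ as $\delta\to0$.

Scale this configuration by $\ell_0=\delta^2\ell_*$. Start with the discs of sign $\pm$ shifted by $\pm2\ell_*e_1$, and translate them into place, keeping them disjoint. For instance, spread the centres far apart, move them, and contract. Extend this motion, by cutting off stream functions, to a compactly supported divergence-free planar field that is a translation near each disc. Multiply by $\zeta(z)$ and run it in time $\ell_*^2/k$.

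Let $\delta=\delta_k\to0$ so slowly that all constants depending on $\delta$ are at most $k^{1/2}$. By (24) and (P4), the density on the final discs is $\rho_\infty^\pm+o(1)$ for $|z-z_k|\le3H$.

From now on, use $\ell_0$ as the unit of length, put the origin at $z_ke_3$, and lift to $\mathbb R^3$. Set $N=H/\ell_0$, so that $N\gg A^2$. Wait one unit of time. By (P1), the density is then bounded in every $C^j$. We claim that it converges to $\bar\rho(1)$ uniformly on $\{r\le R,\ |z|\le2N\}$, for each $R$.

Take any sequence of vertical translations by at most $2N$. By (P1), a subsequence of the translated solutions converges locally to a bounded solution $\rho_\infty$ of $\partial_t\rho=\Delta K(\rho)$, with weak initial value $\bar\rho_0$. The function $W=\int_0^t(K(\rho_\infty)-K(\bar\rho))$ satisfies $\Delta W=\rho_\infty-\bar\rho$ and $|W|\le Ct$. Thus $\partial_tW=c\,\Delta W$, with $c$ bounded and positive. The maximum principle gives $W=0$, which proves the claim.

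**(d) Running the amplifier.** Compose the density with a smooth map of the $z$-axis into $[-2N,2N]$ that is the identity on $[-N,N]$ and has uniformly bounded derivatives. The resulting functions satisfy $\rho_k^0\Rightarrow\bar\rho(1)$. Proposition 6 gives a triple $(\rho',u',p')$, which we continue with $u'=0$ afterwards.

Let $\zeta_N(z)$ be a unit-scale cutoff, equal to $1$ for $|z|\le N-1$ and $0$ for $|z|\ge N$. With $\mathcal B$ the Bogovskii operator in a fixed horizontal disc, put
$$
u=\zeta_Nu'-\zeta_N'\,\mathcal B(u_3'),\qquad p=\zeta_Np'.
$$
This field is divergence-free. In the original variables it is a move with parameters $(C\ell_0,CH,CA)$, once its jumps are smoothed as described below. We end the burst by waiting until its near region $\{d\le4\ell\}$ is over. The *core* is the part of that region with $|z|\le N-A^2$.

Let $\rho$ be the true solution of (2) with this drift. For $x_0$ in the core, test (P2) for $\rho$ and $\rho'$ with the weight $\exp(-\langle(x-x_0)/A\rangle)$. Since $|u|\le CA$, the growth rate in Gronwall's lemma is bounded. The drifts and the initial data differ only at distance at least $A^2-1$ from $x_0$, and $\rho'$ jumps by $O(A^{-100})$. Hence
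$$
\|\rho-\rho'\|_{L^1(B(x_0,1))}\le CA^{-97}.
$$
By (P1), $\|\rho\|_{C^3}\le CA^3$. Interpolation gives $\|\rho-\rho'\|_{C^2}\le CA^{-13}$ on the core. There, the true force differs from that of $(\rho',u',p')$ by $o(1)$, and $|\mathcal R(\rho)|\le C$.

Now mollify $(u,p)$ in space and time at a scale that is very small for this fixed $k$. By (P1) and (P2), the density changes arbitrarily little in $C^2$. Each jump of $u$ becomes a force whose cost is at most $M$ times the size of the jump.

Return to the original variables. Parts (iii) and (iv) of Proposition 6 give
$$
\begin{gathered}
\|f\,1_{\rm core}\|_{L^1L^2}\le(\ell_0N)^{1/2}(C_1\varepsilon A+C)=C_1\varepsilon^{1/2}+o(1),\\
\sup_t\|u(t)\|_{L^2}\ge(\ell_0N)^{1/2}A=\varepsilon^{-1/2},
\end{gathered}\tag{25}
$$
where $C_1$ depends only on $M$.

Outside the core we use Lemma 7. The near weight of move (d) is then needed only on two end pieces of length $O(A^2\ell_0)$. Its norm there is at most
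$$
CA^3(A^2\ell_0)^{1/2}\le CA^4L^5=o(1).
$$
Stages (b) and (c) consist of $O(k)$ moves, each with segment length $O(L)$, with $P\le k^C$ and with $\log(1/\ell)\le Ck$. By (20), their weights and the far weight of (d) have total norm at most $k^CL^{1/2}=o(1)$.

So for one sufficiently large $k$, the burst adds at most $2C_1\varepsilon^{1/2}$ to our bound for the total cost, and during it $\|u\|_{L^2}$ reaches $\varepsilon^{-1/2}$. It also has the duration and support required in §5.2.

### 5.4. Conclusion

Insert bursts successively with $\varepsilon=4^{-j}$, for $j\ge j_0$. Each compact subinterval of $[0,T)$ meets only finitely many moves, so the solution and the force are smooth on $[0,T)\times\mathbb T^3$. The maximum principle gives $m\le\rho\le M$.

By Lemma 7, (20) and (25), we have $f\in L^1(0,T;L^2)$. In case (b), its norm tends to zero as $k_0,j_0\to\infty$. Since $\|v\|_{L^2}^2=\|u\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2$, (25) gives
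$$
\limsup_{t\uparrow T}\|v(t)\|_{L^2}=\infty .
$$

Finally, $\|\nabla v\|_{L^2}^2=\|\nabla u\|_{L^2}^2+\|\nabla^2\phi\|_{L^2}^2$, so (5) yields
$$
\frac12\frac d{dt}\int\rho|u|^2\le C\|\nabla v\|_{L^2}^2+\|f\|_{L^2}\|u\|_{L^2}.
$$
If $\int_0^T\|\nabla v\|_{L^2}^2\,dt$ were finite, $\|u\|_{L^2}$ would be bounded, contradicting (25). This proves Theorem 1. ∎
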